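# Demazure modules and invariant prime ideals in Schubert cells of Nichols algebras

Claude

*Autonomous unpublished manuscript*

**Abstract.** Yakimov described the torus invariant prime ideals of the De Concini–Kac–Procesi algebras by means of Demazure modules. We treat the corresponding subalgebras of an arbitrary Nichols algebra of diagonal type, whose invariant primes need not be completely prime. We compute their Goldie ranks, identify their poset with a Bruhat interval, and give a necessary and sufficient condition for them to be defined and generated by Demazure modules. The condition holds for all finite root systems, including those of quantum supergroups, and can fail for $\widehat{\mathfrak{sl}}(2|2)$.

## 1. Introduction

Let $\mathbb K$ be an infinite field, $Q$ a lattice with a basis $u$, and $\chi\colon Q\times Q\to\mathbb K^*$ any bicharacter. These data define a Nichols algebra $\mathcal B=\mathcal B(u)$ with an action of the torus $H=\operatorname{Hom}(Q,\mathbb K^*)$. Examples are the positive parts of quantized Kac–Moody algebras, small quantum groups and quantum supergroups.

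Let $w$ be a basis obtained from $u$ by Heckenberger's reflections. The roots which change sign form a finite set $\Phi(u,w)$, and their root vectors generate a subalgebra $\mathcal B^w\subseteq\mathcal B$. We assume neither that the root system is finite nor that all reflections exist. If $\chi=q^{(\cdot,\cdot)}$ on the root lattice of a semisimple Lie algebra and $q$ is not a root of unity, the $\mathcal B^w$ are the De Concini–Kac–Procesi algebras. In that case, for transcendental $q$, Yakimov [Y1, Theorem 1.1] found a formula for the $H$-invariant primes, determined their inclusions, and constructed generators.

Put $q_\beta=\chi(\beta,\beta)$. Let $n_\beta\le\infty$ be the least $n$ with $1+q_\beta+\dots+q_\beta^{n-1}=0$. Call a root $\beta$ *generic* if $n_\beta=\infty$, and *nilpotent* otherwise. The reflections in generic roots generate a Coxeter group $W$. There is a unique factorization $w=\bar w w_*$, where $\bar w\in W$ and $w_*$ is reached from $u$ by reflections in nilpotent roots (§2.2). Let $n(v)$ be the product of the $n_\beta$ over the nilpotent $\beta\in\Phi(u,v)$.

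**Theorem 1.1.** *For all $\chi$ and $w$ there is a bijection $y\mapsto I_w(y)$ from $W^{\le\bar w}$ to the set of $H$-invariant prime ideals of $\mathcal B^w$ such that:*

*(a) $I_w(y)\subseteq I_w(y')$ if and only if $y\le y'$.*

*(b) $\mathcal B^w/I_w(y)$ has Gelfand–Kirillov dimension $\ell(\bar w)-\ell(y)$ and Goldie rank*
$$r=\sqrt{n(w)/n(yw_*)}.$$
*It has an Ore localization isomorphic to the $r\times r$ matrices over a quantum torus.*

Our principal result determines when Yakimov's formula remains true. In §4.1 we define *admissible* modules $M$ over the Drinfeld double of $\mathcal B$, which replace the modules $V(\lambda)^*$ of [Y1]. They have extremal functionals $\zeta_y\in M^*$ and opposite Demazure modules $\zeta_y\mathcal B\subseteq M^*$. Applying the matrix coefficient of $\zeta_{\bar w}$ and $\xi\in M$ to the $R$-matrix gives an element $c(\xi)\in\mathcal B^w$.

For $\kappa\in H$, call a homogeneous element $f$ *$\kappa$-normal* if $af=\kappa(|a|)\chi(|a|,|f|)fa$ for all homogeneous $a$, where $|a|$ is the degree. An ideal is *$H$-polynormal* if it is generated by a finite sequence in which each term is $\kappa$-normal, for some $\kappa$, modulo its predecessors. Let $\Pi_w$ be the set of simple roots $\gamma$ of $W$ with $s_\gamma\le\bar w$.

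**Theorem 1.2.** *The following are equivalent.*

*(a) There is $\lambda\in H$ such that $\lambda(\gamma)$ is a positive power of $q_\gamma$ for every $\gamma\in\Pi_w$.*

*(b) For all $y\le\bar w$,*
$$I_w(y)=\{c(\xi)\mid M\text{ admissible},\ \xi\in(\zeta_y\mathcal B)^\perp\subseteq M\}.\tag{1.1}$$

*(c) There is one admissible $M$ such that every $I_w(y)$ is generated as a right ideal by the finite dimensional space $c((\zeta_y\mathcal B)^\perp)$.*

*(d) All $H$-invariant prime ideals of $\mathcal B^w$ are $H$-polynormal.*

*(e) All $H$-invariant ideals of $\mathcal B^w$ are $H$-polynormal.*

*These conditions hold if $\Pi_w$ is linearly independent, in particular if $W$ is finite. They fail for some $w$ in type $\widehat{\mathfrak{sl}}(2|2)$.*

The theorem of [Y1] builds on work of Joseph [J] and Gorelik [G]. Mériaux and Cauchon [MC] obtained its parametrization by another method. The formula and the inclusions were later extended to arbitrary fields and all non-roots of unity [Y2], to cocycle twists [Y3], and to symmetrizable Kac–Moody algebras [LY, FY]. Polynormal generators were constructed in [Y4]. All these papers concern domains, with only generic roots, and there $r=1$ and condition (a) is automatic.

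In one respect we obtain less than [Y1]. There the fundamental modules supply the generators. Our module in (c) is a sufficiently high tensor power of an explicit one, and we bound the exponent only in terms of the degrees of generators.

The proofs use localizations modeled on the product decomposition of Kazhdan and Lusztig [KL]. Their Ore sets are separating, as in [FY]. The matrix algebras which appear are counterparts of the Clifford algebras of Bell and Musson [BM].

Some conventions are used throughout. Graded means $Q$-graded, so the $H$-invariant ideals are the graded ones. Inside characters and bicharacters we write $a$ for $|a|$. Put
$$\tilde\chi(\mu,\nu)=\chi(\mu,\nu)\chi(\nu,\mu),\qquad [e,a]=ea-\chi(a,e)^{-1}ae.$$
A *derivation* of degree $\beta$ satisfies $\delta(ab)=\delta(a)b+\chi(a,\beta)^{-1}a\delta(b)$. It is *inner* if $\delta=[d,\cdot]$ with $|d|=\beta$. An equality $R=C\otimes D$ for subspaces $C,D$ of $R$ means that multiplication is bijective.

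## 2. The algebras $\mathcal B(v)$, $U(v)$ and $\mathcal B^w$

**2.1.** Bases of $Q$ are unordered. For a basis $v$ let $Q_+(v)=\mathbb Nv$, and let $\operatorname{ht}_v$ be the sum of coordinates. The Nichols algebra $\mathcal B(v)$ is a braided Hopf algebra, for the braiding $a\otimes b\mapsto\chi(a,b)b\otimes a$, generated by primitive elements $E_\alpha$ of degrees $\alpha\in v$.

Define $\partial_\alpha,\partial^R_\alpha$ by the terms $E_\alpha\otimes\partial_\alpha a$ and $\partial_\alpha^Ra\otimes E_\alpha$ of $\Delta(a)=\sum a_{(1)}\otimes a_{(2)}$. The $\partial_\alpha$ are derivations of degree $-\alpha$ with joint kernel $\mathbb K$. A graded subspace is a left coideal if and only if it is stable under them.

For distinct $\beta,\alpha\in v$ let $m_{\beta\alpha}\le\infty$ be the least $m\ge0$ such that $m+1=n_\beta$ or $q_\beta^m\tilde\chi(\beta,\alpha)=1$. If all $m_{\beta\alpha}$ are finite, the *reflection* of $v$ in $\beta$ is
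$$r_\beta(v)=\{-\beta\}\cup\{\alpha+m_{\beta\alpha}\beta\mid\alpha\ne\beta\}.$$
Then $r_{-\beta}r_\beta(v)=v$. Let $\mathcal X$ be the set of bases reached from $u$ by reflections.

By [K], [H1, Proposition 1] and [H2, §3], the degrees of the PBW generators form a multiset $\Phi_+(v)\subset Q_+(v)$ with
$$\operatorname{ch}\mathcal B(v)=\prod_{\beta\in\Phi_+(v)}p(\beta),\qquad p(\beta)=\sum_{0\le k<n_\beta}e^{k\beta}.$$
It contains each $\beta\in v$ once and no other multiple of it, and it contains $\alpha+m\beta$ for $0\le m\le m_{\beta\alpha}$. The multiset $\Phi_+(r_\beta v)$ arises from it by replacing $\beta$ with $-\beta$.

Hence for $v,v'\in\mathcal X$ the difference $\Phi(v,v')=\Phi_+(v)\setminus\Phi_+(v')$ is a finite set of primitive vectors in $-Q_+(v')$. Put $p(v,v')=\prod_{\beta\in\Phi(v,v')}p(\beta)$. This series determines $\Phi(v,v')$.

If $\Phi(v,v')$ is nonempty, it contains some $\beta\in v$. Moreover $r_\beta(v)$ exists, since otherwise $\Phi(v,v')$ would contain infinitely many roots $\alpha+m\beta$. So $v$ is joined to $v'$ by a *gallery*, a sequence of reflections using each root of $\Phi(v,v')$ once. Fix a gallery from $u$ to $w$.

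**2.2.** Call $\alpha\in v$ *isolated* if $\tilde\chi(\alpha,Q)=1$. Then every member of $\mathcal X$ consists of $\pm\alpha$ and a basis of the lattice spanned by $v\setminus\{\alpha\}$.

Let $\Psi$ be the set of generic roots in which some member of $\mathcal X$ can be reflected. If $\beta\in\Psi$ and $q_\beta$ is a root of unity, then $\operatorname{char}\mathbb K=0$, $q_\beta=1$ and $\beta$ is isolated. Changing this $q_\beta$ to $2$ affects none of the algebras $\mathcal B^w$. We make this change once and for all, also in the statements of the theorems.

For $\beta\in\Psi$ the equation $\tilde\chi(\beta,\mu)=q_\beta^{\beta^\vee(\mu)}$ now defines a linear form $\beta^\vee\colon Q\to\mathbb Z$. The reflection $s_\beta\mu=\mu-\beta^\vee(\mu)\beta$ preserves $\mu\mapsto q_\mu$, and $s_\beta v=r_\beta(v)$ whenever the latter is defined. So the group $W=\langle s_\beta\mid\beta\in\Psi\rangle$ satisfies $g\,r_\alpha(v)=r_{g\alpha}(gv)$ and permutes $\mathcal X$ and $\Psi$.

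Let $\mathcal X_u$ consist of the bases reached from $u$ by reflections in nilpotent roots. They all define the same positive part $\Psi_+$ of $\Psi$. Let $\Pi$ consist of the generic roots in which a member of $\mathcal X_u$ can be reflected. The next statement is analogous to [GHS, §5].

**Proposition 2.1.** *The $s_\gamma$, $\gamma\in\Pi$, are Coxeter generators of $W$, and $s_\gamma y>y$ if and only if $y^{-1}\gamma\in\Psi_+$. Each $v\in\mathcal X$ is uniquely of the form $\bar vv_*$ with $\bar v\in W$, $v_*\in\mathcal X_u$.*

*Proof.* Let $W'=\langle s_\gamma\mid\gamma\in\Pi\rangle$. The set $W'\mathcal X_u$ is closed under reflections, so it equals $\mathcal X$. Thus $\Psi=W'\Pi$ and $W'=W$.

Each $s_\gamma$ permutes $\Psi_+\setminus\{\gamma\}$. Hence the sets $W_\gamma=\{y\mid y^{-1}\gamma\in\Psi_+\}$ have three properties: they contain $1$; they are disjoint from $s_\gamma W_\gamma$; and $y\in W_\gamma$, $ys_{\gamma'}\notin W_\gamma$ imply $s_\gamma y=ys_{\gamma'}$. The first assertion follows by [B, IV.1.7, Proposition 6]. Finally, $\bar v$ is determined by $\bar v\Psi_+=\Psi\cap Q_+(v)$. ∎

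Let $\beta_1,\dots,\beta_l$ be the generic roots used by our gallery, in order. Following $\bar v$ along it gives a reduced expression
$$\bar w=s_{\gamma_1}\cdots s_{\gamma_l}=s_{\beta_l}\cdots s_{\beta_1},\qquad\beta_k=s_{\gamma_1}\cdots s_{\gamma_{k-1}}\gamma_k.$$
For $y\le\bar w$ put $y_0=y$, $y_k=\min(y_{k-1},s_{\gamma_k}y_{k-1})$ and $\Theta(y)=\{k\mid y_k=y_{k-1}\}$. Then $y_l=1$, so, with increasing indices,
$$y\bar w^{-1}=\prod_{k\in\Theta(y)}s_{\beta_k}.\tag{2.1}$$

If $\kappa\in H$ and $\kappa(\beta)=q_\beta^m$, put $s_\beta\cdot\nu=s_\beta\nu-m\beta$. The characters $\kappa_\nu=\kappa\,\tilde\chi(\nu,\cdot)$ satisfy
$$\kappa_{s_\beta\cdot\nu}=\kappa_\nu\circ s_\beta.\tag{2.2}$$
Call $\kappa$ *integral* if $\kappa(\beta_k)\in q_{\beta_k}^{\mathbb Z}$ for all $k$. All $\tilde\chi(\nu,\cdot)$ are integral. By (2.2), integrality is preserved by the $s_{\beta_k}$ and may equally be tested on the $\gamma_k$.

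**2.3.** We recall the following from [H2, §§4–6]. The double $U(v)$ is generated by $\mathcal B(v)$, elements $F_\alpha$ of degree $-\alpha$, and the group algebra $U^0$ of $Q\times Q$ with basis $K_\mu L_\nu$. It satisfies
$$K_\mu a=\chi(\mu,a)aK_\mu,\quad L_\mu a=\chi(a,\mu)^{-1}aL_\mu,\quad E_\alpha F_{\alpha'}-F_{\alpha'}E_\alpha=\delta_{\alpha\alpha'}(K_\alpha-L_\alpha),$$
and $E_\alpha^{n_\alpha}=F_\alpha^{n_\alpha}=0$ for nilpotent $\alpha$. It is a Hopf algebra in which $K_\mu,L_\mu$ are grouplike and $E_\alpha$ has coproduct $E_\alpha\otimes1+K_\alpha\otimes E_\alpha$.

Let $\mathcal B^-(v)$ be generated by the $Y_\alpha=L_\alpha^{-1}F_\alpha$. Then $U(v)=\mathcal B(v)\otimes U^0\otimes\mathcal B^-(v)$, and likewise in the reverse order. For $a\in\mathcal B(v)$,
$$[Y_\alpha,a]=\partial_\alpha a-\chi(|a|-\alpha,\alpha)(\partial^R_\alpha a)K_\alpha L_\alpha^{-1}.\tag{2.3}$$
The algebra $\mathcal B^-(v)$ acts on $\mathcal B(v)$ by $Y_\alpha\mapsto\partial_\alpha$. Composing with the counit gives a nondegenerate pairing of the two.

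If $v'=r_\beta(v)$, a graded Lusztig isomorphism identifies $U(v)$ with $U(v')$ and fixes $U^0$. With primes referring to $v'$,
$$E_\beta\in\mathbb K^*Y'_{-\beta},\qquad F_\beta\in\mathbb K^*K_\beta E'_{-\beta},\qquad\ker\partial_\beta=\ker\partial'^R_{-\beta}.$$
Moreover $Y_\alpha\in\mathcal B^-(v')$ and $Y'_{\alpha'}\in\mathcal B^-(v)$ for $\alpha\ne\beta$ and $\alpha'=\alpha+m_{\beta\alpha}\beta$. We identify all the doubles along our gallery with one algebra $U$.

**2.4.** Put $\mathcal B(w,w)=\mathbb K$. If $v'=r_\beta(v)$ follows $v$ in the gallery, let $\mathcal B(v,w)$ be generated by $E_\beta$ and $\mathcal B(v',w)$. Thus $\mathcal B^w=\mathcal B(u,w)$. The next result is due to Heckenberger and Schneider [HS]. We include a proof because some reflections may not exist.

**Proposition 2.2.** *$B=\mathcal B(v,w)$ is a noetherian left coideal subalgebra of $\mathcal B(v)$ with character $p(v,w)$. With $A=\mathcal B(v',w)$ and $x=Y'_{-\beta}$,*
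$$B=\bigoplus_{0\le k<n_\beta}Ax^k,\qquad[x,a]=\partial'_{-\beta}a\quad(a\in A).\tag{2.4}$$

*Proof.* We use induction. The space $\partial'^R_{-\beta}A$ is a graded left coideal with no component of degree $0$, so it vanishes. Hence $A\subseteq\ker\partial_\beta$, and (2.3) gives the commutation rule. The sum is stable under $\partial_\beta$, and applying $\partial_\beta$ shows that it is direct. So $B$ is noetherian and has the stated character.

Let $\alpha\ne\beta$ and $b\in B$. By (2.3), $\partial_\alpha b$ is the component of $Y_\alpha b$ in $\mathcal B(v)\otimes1\otimes1$. Since $Y_\alpha$ is a combination of elements $x^iY'_{\alpha'}x^j$, formula (2.3) for $v'$ gives
$$Y_\alpha b\in B+BY'_{\alpha'}\mathbb K[x]+\mathbb K[x]\mathcal B(v')\mathbb K[x]K_{\alpha'}L_{\alpha'}^{-1}.$$
In triangular form, every term of the second summand involves $Y_\alpha$. Every term of the third has its $U^0$-factor in $K_\alpha L_\alpha^{-1}\langle K_\beta,L_\beta\rangle$. Therefore $\partial_\alpha b\in B$. ∎

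**Lemma 2.3.** *$\mathcal B$ has a homogeneous basis $b_0=1,b_1,\dots$ as a left $\mathcal B^w$-module, and*
$$p(w,u)\sum\nolimits_je^{|b_j|}=\operatorname{ch}\mathcal B(w).\tag{2.5}$$
*Every graded left coideal of $\mathcal B$ with degrees in $-Q_+(w)$ lies in $\mathcal B^w$.*

*Proof.* Let $\pi\colon\mathcal B\to\mathcal B/\mathcal B^w_+\mathcal B$ be the projection, and let the $b_j$ lift a homogeneous basis. They generate $\mathcal B$ over $\mathcal B^w$. The map $\varrho=(1\otimes\pi)\Delta$ is $\mathcal B^w$-linear for the action on the first factor. If $b=\sum a_jb_j$ and $b_j$ has maximal height subject to $a_j\ne0$, then $a_j$ is the coefficient of $\pi(b_j)$ in $\varrho(b)$. So the $b_j$ form a basis, and $\varrho(b)=b\otimes\pi(1)$ implies $b\in\mathcal B^w$.

It follows that $\sum e^{|b_j|}$ is the product of the $p(\beta)$ over $\Phi_+(u)\cap\Phi_+(w)$. This proves (2.5) and shows that $|b_j|\in Q_+(w)$. Thus $\pi$ kills all components with degrees in $-Q_+(w)\setminus\{0\}$, which gives the last assertion. ∎

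## 3. The $H$-spectrum of $\mathcal B^w$

**3.1.** For a graded $D$-bimodule $M$, let $Z_D(M)$ be the span of the homogeneous $e$ with $[e,D]=0$.

A *block* of size $r$ is a graded algebra $D=\mathcal T\otimes\Lambda$ of the following form. The factor $\Lambda$ is $\operatorname{End}V$ for a graded space $V$ of dimension $r$. The factor $\mathcal T$ is a quantum torus on generators $t_1,\dots,t_m$ of degrees $\mu_k\in\Psi$. Finally, $[\mathcal T,\Lambda]=0$ and $[t_k,t_j]=0$ for $k<j$.

Each element of $H$ acts on $\Lambda$ as conjugation by a diagonal matrix. Multiplying homogeneous elements by such matrices changes their commutation with $\Lambda$ by any prescribed character. This has three consequences:

- $D\cong M_r(\mathcal T)$ as an algebra.
- $M=Z_\Lambda(M)\otimes\Lambda$ for every graded $\Lambda$-bimodule $M$.
- An algebra $\Lambda'\otimes D$, with $\Lambda'=\operatorname{End}V'$ and $[\Lambda',D]=0$, is a block of size $r\dim V'$ with the same $\mu_k$.

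**Lemma 3.1.** *Let $D$ be a block and $M=C\otimes D$ a graded bimodule with $[C,D]=0$.*

*(a) $Z_D(M)=C$, and every graded subbimodule has the form $C'\otimes D$.*

*(b) If $C_\beta=0$, every derivation $D\to M$ of degree $\beta$ is inner.*

*(c) $D$ has a nonzero $\kappa$-normal element if and only if $\kappa(\mu_k)\in q_{\mu_k}^{\mathbb Z}$ for all $k$. It then has a $\kappa$-normal unit $d_\kappa$ of degree $s_{\mu_1}\cdots s_{\mu_m}\cdot0$, and all $\kappa$-normal elements of $M$ lie in $Cd_\kappa$.*

*Proof.* We have $Z_\Lambda(M)=C\otimes\mathcal T$. The operator $\tau_k(e)=\chi(\mu_k,e)^{-1}t_ket_k^{-1}$ acts on $Ct_1^{i_1}\cdots t_m^{i_m}$ by
$$q_{\mu_k}^{-i_k}\,\tilde\chi\Big(\mu_k,\sum_{j>k}i_j\mu_j\Big)^{-1}.\tag{3.1}$$
These scalars determine $i_m,\dots,i_1$ successively. So the spaces $Ct_1^{i_1}\cdots t_m^{i_m}$ are the joint eigenspaces, and (a) follows.

For (b), separability of $\Lambda$ lets us assume $\delta(\Lambda)=0$. Then $z_k=\delta(t_k)t_k^{-1}$ lies in $(C\otimes\mathcal T)_\beta$, and the relations of $\mathcal T$ give $(1-\tau_j)z_k=(1-\tau_k)z_j$. On each joint eigenspace of degree $\beta$ some $\tau_j$ differs from $1$. Define the component of $d$ there as that of $(1-\tau_j)^{-1}z_j$. Then $z_k=(1-\tau_k)d$ for all $k$, that is, $\delta=[d,\cdot]$.

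For (c), choose an invertible diagonal $h\in\Lambda$ which is $\kappa$-normal in $\Lambda$. A homogeneous $f$ is $\kappa$-normal exactly when $fh^{-1}$ lies in $C\otimes\mathcal T$ and has eigenvalues $\kappa(\mu_k)$. With $\nu_k=\sum_{j\ge k}i_j\mu_j$, the scalar (3.1) equals $\kappa(\mu_k)$ exactly when $\kappa(\mu_k)\in q_{\mu_k}^{\mathbb Z}$ and $\nu_k=s_{\mu_k}\cdot\nu_{k+1}$. ∎

**3.2.** A *chart of type $v\in\mathcal X$* for $A=\mathcal B(u,w)$ is a decomposition $A_S=C\otimes D$ into graded subalgebras. Here $S$ is an Ore set of homogeneous regular elements, $D$ is a block, $[C,D]=0$ and $\operatorname{ch}C=p(u,v)$. Write $C=\mathbb K\oplus C_+$. The graded prime ideal $P=A\cap C_+D$ is the *center* of the chart.

Since $A_S$ is noetherian, each $C/C_+^k$ is finite dimensional. By Lemma 3.1(a), the graded ideals of $A_S$ correspond to those of $C$.

**Lemma 3.2.** *(a) A graded prime of $A$ lies in $P$ if and only if it misses $S$.*

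*(b) The set $\Phi(u,v)$ depends only on $P$.*

*(c) For $\alpha\in u$, the extension of $\partial_\alpha$ to $A_S$ is the sum of an inner derivation and a derivation $\delta_\alpha$ which kills $D$, preserves $C$, and is injective on $C_\alpha$.*

*Proof.* (a) Every proper graded ideal of $A_S$ lies in $C_+D$.

(b) Let $\widehat D\supseteq D$ be the localization of $A/P$ at all homogeneous regular elements [GS]. If $f\in Z_A(\widehat D)$ is homogeneous, then $[f,D]=0$, and $\{d\in D\mid fd\in D\}$ is a nonzero graded ideal. By Lemma 3.1(a), $f\in D$ and then $f\in\mathbb K$. Now
$$P^k\otimes_A\widehat D=(C_+^k/C_+^{k+1})\otimes\widehat D,$$
so $Z_A(P^k\otimes_A\widehat D)=C_+^k/C_+^{k+1}$. Summing over $k$ recovers $\operatorname{ch}C$ from $P$.

(c) As $C_{-\alpha}=0$, Lemma 3.1(b) gives $\delta_\alpha$ killing $D$. It then preserves $Z_D(A_S)=C$. Suppose that it kills some $0\ne e\in C_\alpha$. The other $\delta_{\alpha'}$ kill $e$ for degree reasons. So $A\cap A_SeA_S$ is a nonzero graded left coideal contained in $P$. This is impossible, because such a coideal contains $1$. ∎

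**3.3.** Let $u'=r_\beta(u)$ be the second basis of the gallery. Write $B=\mathcal B(u,w)$, $A=\mathcal B(u',w)$ and $n=n_\beta$, and let $x$ be as in (2.4). Assume that every graded prime of $A$ is the center of a chart, and fix one for each.

Let $A_S=C\otimes D$ have type $v$ and center $P$. By (2.4), $S$ is an Ore set in $B$. Write $\partial'_{-\beta}=[d,\cdot]+\delta$ as in Lemma 3.2(c), and put $z=x-d$. Then
$$B_S=\widetilde C\otimes D,\qquad\widetilde C=Z_D(B_S)=\bigoplus_{0\le k<n}Cz^k,\qquad[z,e]=\delta(e)\quad(e\in C).$$
If $n<\infty$, then $z^n=0$, because $\widetilde C_{n\beta}=0$. There are three cases.

*Case I: $-\beta\notin\Phi(u',v)$.* Here $\operatorname{ch}\widetilde C=p(u,v)$, so we have a chart of type $v$ for $B$. Call its center $P^+$. Since $C_{-\beta}=0$, we have $\delta(C_+)\subseteq C_+$. Thus $C_+\widetilde C$ is an ideal, with quotient $\mathbb K[z]/(z^n)$, or $\mathbb K[z]$ if $n=\infty$.

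*Case II: $-\beta\in\Phi(u',v)$ and $n<\infty$.* By Lemma 3.2(c) there is $e\in C_{-\beta}$ with $ze-q_\beta ez=1$. Also $e^n=0$, since $C_{-n\beta}=0$. These relations and $z^n=0$ define an algebra of dimension at most $n^2$, which acts absolutely irreducibly on $\mathbb K[e]/(e^n)$. So $e,z$ generate a graded matrix algebra $\Lambda'$ of size $n$, with character $p(\beta)p(-\beta)$.

Hence $\widetilde C=C'\otimes\Lambda'$, where $C'=Z_{\Lambda'}(\widetilde C)$ has character $p(u',v)/p(-\beta)=p(u,v)$. We obtain a chart $B_S=C'\otimes\Lambda'D$ of type $v$, whose block size has been multiplied by $n$. Call its center $P^+$.

*Case III: $-\beta\in\Phi(u',v)$ and $n=\infty$.* We do not define $P^+$.

**Lemma 3.3.** *The graded primes of $B$ are the ideals $P^+$ and, if $n=\infty$, the ideals $PB$ for $P$ in Case I. For each of them the radical of its intersection with $A$ is $P$.*

*Proof.* Each listed ideal is prime, and its localization meets $C$ in a proper graded ideal of finite codimension. This gives the last assertion.

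Let $J$ be any graded prime of $B$, and let $P$ be a prime minimal over $J\cap A$. Then $P$ is graded. In its chart $JB_S=\mathfrak jD$ for a graded prime $\mathfrak j$ of $\widetilde C$. By minimality, $C_+D$ is the only graded prime over $(J\cap A)A_S$, so $\mathfrak j$ contains a power of $C_+$.

In Case I this forces $\mathfrak j\supseteq C_+\widetilde C$, and $J$ is on our list. In Case II the graded prime $\mathfrak j$ has finite codimension, so it equals $C'_+\Lambda'$. In Case III choose $e\in C_{-\beta}$ with $\delta(e)=1$. Then $[z,e^k]$ is a nonzero multiple of $e^{k-1}$ for all $k\geq1$. As $\mathfrak j$ contains a power of $e$, it contains $1$, a contradiction. ∎

**3.4.** For $n=\infty$ we also use Cauchon's deletion of derivations [C].

**Lemma 3.4.** *Let $n=\infty$. There is a poset isomorphism $P\mapsto P^\dagger$ from the graded primes of $A$ onto the graded primes of $B$ containing no power of $x$. In Case I, $P^\dagger=PB$. A chart of type $v$ at $P$ gives a chart of type $s_\beta v$ at $P^\dagger$, whose block has the same size and a new first generator of degree $\beta$.*

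*Proof.* Since $\partial'_{-\beta}$ is locally nilpotent, the powers of $x$ form an Ore set. The automorphism $\Omega(f)=\chi(f,\beta)xfx^{-1}$ of $B[x^{-1}]=\bigoplus_{k\in\mathbb Z}Ax^k$ satisfies
$$\Omega(ax^k)=q_\beta^k\big(ax^k+\chi(a,\beta)(\partial'_{-\beta}a)x^{k-1}\big).$$
It is therefore diagonalizable. Its fixed algebra $A^\dagger\subseteq\bigoplus_{k\le0}Ax^k$ maps isomorphically to $A$ by the constant term. Its eigenspaces are the $A^\dagger x^k$, and $[x,A^\dagger]=0$.

Graded ideals are $\Omega$-stable, hence extended from $A^\dagger$. Transport $P$ to $A^\dagger$, extend, and contract to $B$ to obtain $P^\dagger$. In Case I the ideal $PB[x^{-1}]$ meets $A^\dagger$ in the copy of $P$, so $P^\dagger=PB$.

Transport the chart as well, and put $D^\dagger=D[x^{\pm1}]$. Then $A^\dagger_S[x^{\pm1}]=C^\dagger\otimes D^\dagger$, where $C^\dagger$ is spanned by the elements $ex^{-\beta^\vee(|e|)}$, $e\in C$. These lie in $Z_{D^\dagger}$ and have degrees $s_\beta|e|$. So $\operatorname{ch}C^\dagger=s_\beta p(u',v)=p(u,s_\beta v)$. Finally, this iterated localization is the Ore localization of $B$ at the homogeneous elements which become invertible. ∎

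**3.5.** *Proof of Theorem 1.1.* By induction on $|\Phi(u,w)|$ we prove the classification, part (a), and the following statement.

$(*)$ *$I_w(y)$ is the center of a chart of type $yw_*$. Its block has torus generators of degrees $\beta_k$, $k\in\Theta(y)$, in increasing order of $k$, and its size satisfies $r^2=n(w)/n(yw_*)$.*

By Lemma 3.2(b), a prime satisfies $(*)$ for at most one $y$. The case $w=u$ is trivial. For the inductive step we use the notation of §3.3. If $J$ is a graded prime of $B$, Lemmas 3.2(a) and 3.3 give
$$J\subseteq P^+\iff J\cap S=\emptyset\iff\sqrt{J\cap A}\subseteq P.\tag{3.2}$$

Suppose that $\beta$ is nilpotent. The bases $u$ and $u'$ define the same $\Pi$, $\bar w$ and $w_*$. By Lemma 3.3 and (3.2), $P\mapsto P^+$ is a poset isomorphism, and it preserves types. Passing from $u'$ to $u$ multiplies $n(w)$ by $n$. It multiplies $n(yw_*)$ by $n$ in Case I and divides it by $n$ in Case II. This proves $(*)$.

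Suppose that $\beta$ is generic, and put $s=s_\beta$. Then $s\bar w<\bar w$ and $\mathcal X_{u'}=s\mathcal X_u$. Conjugate the Coxeter system of $u'$ by $s$. The inductive hypothesis then labels the graded primes of $A$ as $P_y$, $y\le s\bar w$, with $P_y$ of type $syw_*$. By Proposition 2.1, Case I occurs exactly when $sy>y$. For these $y$ put
$$I_w(y)=P_yB=P_y^\dagger,\qquad I_w(sy)=P_y^+.$$
These ideals satisfy $(*)$, and they exhaust the graded primes by Lemma 3.3. The lifting property of the Bruhat order states that if $sy'<y'$, then
$$y\le y'\iff\min(y,sy)\le sy'.\tag{3.3}$$
For $y'=\bar w$ it shows that the labels run over $W^{\le\bar w}$. Comparing types gives $P_y^\dagger=I_w(y)$ for every $y\le s\bar w$.

If $sy'>y'$, then by Lemma 3.4 the graded primes inside $I_w(y')$ are the $P_y^\dagger$ with $y\le y'$. If $sy'<y'$, then by (3.2) we have $I_w(y)\subseteq I_w(y')$ exactly when $P_{\min(y,sy)}\subseteq P_{sy'}$. By (3.3) this means $y\le y'$. The induction is complete.

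The block in $(*)$ is a localization of $\mathcal B^w/I_w(y)$. This gives the Goldie rank and the upper bound $\ell(\bar w)-\ell(y)$ for the GK dimension. The lower bound follows from a maximal chain in $[y,\bar w]$, since each proper inclusion of primes lowers the dimension by at least one. ∎

## 4. Demazure modules and generating sets

**4.1.** Let $A=\mathcal B^w$. A graded $U$-module $M$ has *type* $\kappa\in H$ if $K_\mu$ and $L_\mu$ act on $M_\nu$ by $\chi(\mu,\nu)$ and $\kappa(\mu)^{-1}\chi(\nu,\mu)^{-1}$. Then $K_\mu L_\mu^{-1}$ acts by $\kappa_\nu(\mu)$. Such a module is *admissible* if:

- its components are finite dimensional and $M_0=\mathbb K$;
- its degrees lie in $-Q_+(w)$;
- $\operatorname{ht}_u$ is bounded above on its degrees.

If $\alpha$ belongs to a basis of the gallery and $E_\alpha\xi=0$, then
$$E_\alpha F_\alpha^k\xi=(1+q_\alpha+\dots+q_\alpha^{k-1})F_\alpha^{k-1}(q_\alpha^{1-k}K_\alpha-L_\alpha)\xi.\tag{4.1}$$
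For admissible $M$, each string $\bigoplus_jM_{\nu+j\beta_k}$ is finite dimensional. Applying (4.1) to its composition factors shows that $\kappa$ is integral and that $\dim M_\nu$ is invariant under $\nu\mapsto s_{\beta_k}\cdot\nu$.

The group generated by these affine maps preserves a nonempty subset of $-Q_+(w)$, so it contains no nonzero translation. Hence $\nu_y=y\bar w^{-1}\cdot0$ is well defined for $y\le\bar w$, and $\dim M_{\nu_y}=1$. Let $\zeta_y$ be the projection $M\to M_{\nu_y}\cong\mathbb K$, and put $\zeta=\zeta_{\bar w}$. Then $(\zeta_y\mathcal B)^\perp$ is the largest graded $\mathcal B$-submodule with no component of degree $\nu_y$.

Let $\mathcal R=\sum Y^{(i)}\otimes E^{(i)}$ be the canonical element of the pairing of $\mathcal B^-(u)$ with $\mathcal B$. Define
$$c(\xi)=\sum\nolimits_i\zeta(Y^{(i)}\xi)E^{(i)}.$$
This map preserves degrees and satisfies $\partial_\alpha c(\xi)=c(Y_\alpha\xi)$. Its image is finite dimensional, and lies in $A$ by Lemma 2.3.

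**4.2.** The next identity is a form of the $R$-matrix commutation relations of [J, §9.1].

**Lemma 4.1.** *For homogeneous $a\in A$ and $\xi\in M$,*
$$a\,c(\xi)=\sum\kappa(a_{(2)})\chi(a_{(2)},\xi)\,c(a_{(1)}\xi)\,a_{(2)}.\tag{4.2}$$

*Proof.* We claim that either side $G(a,\xi)$ satisfies
$$\partial_\alpha G(a,\xi)=G(\partial_\alpha a,\xi)+\chi(a,\alpha)G(a,Y_\alpha\xi).$$
For the left side this is the Leibniz rule. On the right side, expand $Y_\alpha a_{(1)}\xi$ by (2.3). Besides the two required terms, there is one from $\sum\partial^R_\alpha a_{(1)}\otimes a_{(2)}$ and one from $\sum a_{(1)}\otimes\partial_\alpha a_{(2)}$. By coassociativity these tensors coincide; write them as $\sum b\otimes b'$. The two terms are
$$\mp\,\kappa(\alpha)\tilde\chi(\alpha,\xi)\sum\chi(b,\alpha)\kappa(b')\chi(b',\xi)\,c(b\xi)b',$$
and they cancel.

Now use induction on $\operatorname{ht}_u(|a|+|\xi|)$. If it is positive, all $\partial_\alpha$ kill the difference of the two sides, which therefore vanishes. Otherwise both sides vanish unless $|a|+|\xi|=0$. In that case $|a|=|\xi|=0$, because both lie in $-Q_+(w)$, and the identity is clear. ∎

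Let $M'\subseteq M$ be a graded $\mathcal B$-submodule. By (4.2), a homogeneous basis of $c(M')$, ordered by decreasing height, is a sequence of elements which are $\kappa$-normal modulo their predecessors. So $c(M')A$ is an $H$-polynormal ideal, as in [Y4].

**Proposition 4.2.** *A homogeneous $\xi\in M$ lies in $(\zeta_y\mathcal B)^\perp$ if and only if $c(\mathcal B\xi)\subseteq I_w(y)$.*

*Proof.* Let $M'$ be a graded $\mathcal B$-submodule with $c(M')\not\subseteq I_w(y)$. Choose a homogeneous $\eta\in M'$ of maximal $\operatorname{ht}_u$ with $c(\eta)\notin I_w(y)$. By (4.2), the image of $c(\eta)$ in the block of $I_w(y)$ is $\kappa$-normal. Lemma 3.1(c), statement $(*)$ and (2.1) give $|\eta|=\nu_y$.

Taking $M'=\mathcal B\xi$ proves the forward implication. Taking $M'=M$ shows that $c(M_{\nu_y})\not\subseteq I_w(y)$. This proves the converse, because $\dim M_{\nu_y}=1$. ∎

**4.3.** In this subsection assume condition (a) of Theorem 1.2. We form tensor products using the coproduct of $U(w)$. They preserve admissibility.

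**Lemma 4.3.** *There is an admissible module $N$ with $E_\alpha N_{-\alpha}\ne0$ for all $\alpha\in w$.*

*Proof.* Fix an integral character $\kappa'$ and put $\kappa=(\lambda\circ\bar w^{-1})^m\kappa'$. Let $M$ be the graded simple highest weight $U(w)$-module of type $\kappa$, with highest vector $\xi_w$ of degree $0$.

We claim that for large $m$ it has a highest vector $\xi_v$ for each basis $v$ of the gallery. Moreover, $\kappa_{|\xi_v|}$ is $(\lambda\circ\bar v^{-1})^m$ times an integral character from a finite set independent of $m$.

Consider the step back from $v$ to $r_\alpha(v)$. If $\alpha$ is nilpotent, then $F_\alpha^{n_\alpha}\xi_v=0$. If $\alpha=-\beta_k$, then $\bar v^{-1}\alpha=\gamma_k$. For large $m$, the element $K_\alpha L_\alpha^{-1}$ therefore acts on $\xi_v$ by $q_\alpha^j$ with $j\ge0$. By (4.1) and simplicity, $F_\alpha^j\xi_v\ne0=F_\alpha^{j+1}\xi_v$.

In both cases the last nonzero $F_\alpha^j\xi_v$ is a highest vector for $r_\alpha(v)$. Indeed, $E_{-\alpha}\in U^0F_\alpha$ kills it, and the other generators do so because the degrees of $M$ lie in $|\xi_v|-Q_+(v)$. Its character has the required form, by $j<n_\alpha$ in the first case and by (2.2) in the second. This proves the claim. Taking $v=u$ shows that $M$ is admissible.

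For $\alpha\in w$ we have $E_\alpha F_\alpha\xi_w=(1-\kappa(\alpha)^{-1})\xi_w$. Some integral character is nontrivial on $\alpha$. If $\alpha$ is not isolated, take a suitable $\tilde\chi(\mu,\cdot)$. If it is isolated, take a nontrivial character trivial on $w\setminus\{\alpha\}$. Choosing $\kappa'$ to be either this character or $1$, we can arrange $\kappa(\alpha)\ne1$. Let $N$ be the tensor product of the resulting modules over $\alpha\in w$. ∎

**Proposition 4.4.** *Let $f\in A_\nu$ and $k\ge\operatorname{ht}_w(-\nu)$. There is $\xi\in(N^{\otimes k})_\nu$ with $c(\xi)=f$ and $c(\mathcal B\xi)\subseteq AfA$.*

*Proof.* With $b_j$ as in Lemma 2.3, consider
$$\rho\colon(N^{\otimes k})_\nu\to\bigoplus\nolimits_jA_{\nu+|b_j|},\qquad\xi\mapsto(c(b_j\xi))_j.$$
By (2.5) the target has dimension $\dim\mathcal B(w)_{-\nu}$.

Formula (4.2) expresses $c(ab_j\xi)$ through $a\,c(b_j\xi)$ and right multiples of elements $c(b\xi)$ with $b$ of smaller height than $ab_j$. By induction, $c(\mathcal B\xi)$ lies in the ideal generated by the entries of $\rho(\xi)$. In particular, $\rho(\xi)=0$ implies $c(\mathcal B\xi)=0$, and hence $\zeta(U\xi)=0$. So the rank of $\rho$ is at least that of the pairing $\zeta(b\xi)$ between $\mathcal B(w)_{-\nu}$ and $(N^{\otimes k})_\nu$.

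Choose $\eta_\alpha\in N_{-\alpha}$ with $E_\alpha\eta_\alpha=1\in N_0$ for $\alpha\in w$. For
$$\xi=\eta_{\alpha_1}\otimes\dots\otimes\eta_{\alpha_i}\otimes1\otimes\dots\otimes1,$$
the functional $b\mapsto\zeta(b\xi)$ is a nonzero multiple of $\partial_{\alpha_i}\cdots\partial_{\alpha_1}$. These functionals separate the points of $\mathcal B(w)_{-\nu}$. Thus $\rho$ is surjective, and any preimage of $(f,0,0,\dots)$ has the required properties. ∎

**4.4.** *Proof of Theorem 1.2.* Assume (a). Propositions 4.2 and 4.4 give (b). Let $I$ be a graded ideal, and choose finitely many homogeneous generators of it as a right ideal. For large $k$, Proposition 4.4 gives $I=c(M')A$, where
$$M'=\{\xi\in N^{\otimes k}\mid c(\mathcal B\xi)\subseteq I\}.$$
This proves (e). For $I=I_w(y)$ we have $M'=(\zeta_y\mathcal B)^\perp$, and one $k$ serves all $y$. This proves (c).

Each of (b), (c), (e) implies (d). For (b), finitely many modules suffice because $A$ is noetherian, and we concatenate their sequences from §4.2.

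Assume (d). For each $\gamma\in\Pi_w$ take the first term outside $I_w(1)$ in an $H$-polynormal generating sequence of $I_w(s_\gamma)$. The product $f$ of these terms is a nonzero $\kappa$-normal element of the prime algebra $A/I_w(1)$, for some $\kappa$. It lies in every $I_w(s_\gamma)/I_w(1)$. By Lemma 3.1(c), $\kappa$ is integral and $|f|=s_{\beta_1}\cdots s_{\beta_l}\cdot0$.

Put $\lambda=\kappa\circ\bar w$. Fix $\gamma\in\Pi_w$, write $\lambda(\gamma)=q_\gamma^m$, and let $j$ be the first index with $\gamma_j=\gamma$. Then $\Theta(s_\gamma)$ consists of all indices except $j$. In the chart at $I_w(s_\gamma)$, the algebra $A/I_w(1)$ localizes to $\bar C\otimes D$ for a quotient $\bar C$ of $C$. By Lemma 3.1(c), $f=ed_\kappa$ with $0\ne e\in\bar C_+$.

For $\mu=s_{\beta_{j+1}}\cdots s_{\beta_l}\cdot0$, formula (2.2) gives $\kappa_\mu(\beta_j)=\lambda(-\gamma)$. Hence $s_{\beta_j}\cdot\mu=\mu+m\beta_j$, and
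$$|e|=|f|-|d_\kappa|=s_{\beta_1}\cdots s_{\beta_{j-1}}(m\beta_j)=m\gamma.$$
Since $e\in\bar C_+$, we get $m>0$. This proves (a).

If $\Pi_w$ is linearly independent, choose forms $\omega_\gamma\colon Q\to\mathbb Z$, positive on $\gamma$ and zero on the rest of $\Pi_w$. Then $\lambda=\prod q_\gamma^{\omega_\gamma}$ satisfies (a). If $W$ is finite, $\Psi$ is its root system for an invariant inner product. Each $s_\gamma$, $\gamma\in\Pi$, has just one inversion, so $\Pi$ consists of simple roots and is linearly independent. The counterexample is given in §5.2. ∎

## 5. Quantum supermatrices and an affine example

**5.1.** Let $q$ not be a root of unity. Assign a parity $\bar\imath\in\{0,1\}$ to each $i\in\{1,\dots,m+n\}$. On the lattice spanned by the differences $\epsilon_i-\epsilon_j$, use the bicharacter
$$\chi(\epsilon_i,\epsilon_j)=(-1)^{\bar\imath\bar\jmath}\,q^{(-1)^{\bar\imath}\delta_{ij}}.$$
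The members of $\mathcal X$ are the bases $\{\epsilon_{w(i)}-\epsilon_{w(i+1)}\}$ for permutations $w$, and $\mathcal B$ is the positive part of a quantized general linear superalgebra. The root $\epsilon_i-\epsilon_j$ is generic if $\bar\imath=\bar\jmath$, and otherwise has $n_\beta=2$.

The group $W$ permutes the even values and the odd values separately. The word $w_*$ is obtained from $w$ by sorting each of these two subwords. Since $W$ is finite, all $H$-primes are given by (1.1). If $o(w)$ counts the inversions between values of different parity, the Goldie rank of $\mathcal B^w/I_w(y)$ is
$$2^{(o(w)-o(yw_*))/2}.$$

The word $w=(m+1,\dots,m+n,1,\dots,m)$ gives a super version of $m\times n$ quantum matrices. Suppose that there are $m_i$ rows and $n_i$ columns of parity $i$. Then the poset of $H$-primes is the product of those of the ordinary $m_0\times n_0$ and $m_1\times n_1$ quantum matrices. The Goldie ranks depend also on the order of the parities. For $w=3412$ they are $2,1,1,1$ for the parities $0101$, and all equal $1$ for the parities $0110$.

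**5.2.** Let $u=\{\alpha_i\mid i\in\mathbb Z/4\}$, with
$$q_{\alpha_i}=-1,\qquad\tilde\chi(\alpha_i,\alpha_{i+1})=q^{(-1)^i},\qquad\tilde\chi(\alpha_i,\alpha_{i+2})=1.$$
This is type $\widehat{\mathfrak{sl}}(2|2)$. Put $\gamma_i=\alpha_i+\alpha_{i+1}$, so that $q_{\gamma_i}=q^{(-1)^i}$. We have
$$r_{\alpha_i}(u)=\{\gamma_i,\,-\alpha_i,\,\alpha_{i+2},\,\gamma_{i-1}\}.$$
The values of $\tilde\chi(\gamma_i,\cdot)$ on the last three members are $q_{\gamma_i}^{-1},q_{\gamma_i}^{-1},1$. Hence $\gamma_i\in\Pi$.

Take $w=s_{\gamma_1}s_{\gamma_2}s_{\gamma_3}s_{\gamma_4}u$. A character as in Theorem 1.2(a) would send $\gamma_1+\gamma_3=\gamma_2+\gamma_4$ to both a negative and a positive power of $q$. So no such character exists. By Theorem 1.1 the algebra $\mathcal B^w$ has sixteen $H$-primes, ordered as a Boolean lattice, but they are not all given by (1.1) and are not all $H$-polynormal.
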